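\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\elle}{\mathrm{L}}
\newcommand{\con}{\mathscr{C}}
\newcommand{\fcon}{\mathscr{FC}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\frenchspacing

\title[A short proof of maximal Sobolev regularity on convex sets]{Maximal Sobolev regularity on convex subsets of Banach spaces with a weighted Gaussian measure: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a non-degenerate centered Gaussian measure on a separable Banach space, let $\Omega$ be a closed convex set of positive measure, and let $\nu=e^{-U}\mu$ with $U$ convex and lower semicontinuous. We give a short proof of the theorem of Cappa and Ferrari that the weak solution of
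\[\lambda u-L_{\nu,\Omega}u=f,\qquad \lambda>0,\quad f\in\elle^2(\Omega,\nu),\]
belongs to $W^{2,2}(\Omega,\nu)$. The set and the weight are approximated together by a smoothed maximum of finitely many affine functions. This reduces the estimate to an integration by parts for test functions on $\R^d$. The proof needs no Sobolev regularity of $U$ or of the boundary of $\Omega$, and it lowers the constant in the Hessian estimate from $\sqrt2$ to the optimal value $1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a non-degenerate centered Gaussian measure on a separable Banach space $X$, and let $(H,\gen{\cdot,\cdot}_H)$ be its Cameron--Martin space. Given a convex set $\Omega\subseteq X$ and a measure $\nu=e^{-U}\mu$ with $U$ convex, we consider the equation
\begin{equation}\label{problem}
\lambda u-L_{\nu,\Omega}u=f,
\end{equation}
where $\lambda>0$, $f\in\elle^2(\Omega,\nu)$ and $L_{\nu,\Omega}$ is the generator of the form $\int_\Omega\gen{\nabla_H\psi,\nabla_H\varphi}_H\,d\nu$. A \emph{weak solution} of \eqref{problem} is a function $u\in W^{1,2}(\Omega,\nu)$ such that
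\begin{equation}\label{weak}
\lambda\int_\Omega u\varphi\,d\nu+\int_\Omega\gen{\nabla_Hu,\nabla_H\varphi}_H\,d\nu=\int_\Omega f\varphi\,d\nu
\end{equation}
for all $\varphi\in W^{1,2}(\Omega,\nu)$. The Sobolev spaces are defined in Section \ref{sec:prelim}.

For the $W^{2,2}$ regularity of $u$ in convex subsets of $\R^d$ see \cite{DPL04}. In Hilbert spaces it was studied in \cite{BDPT09,BDPT11} for $U\equiv0$, and in \cite{DPL14,DPL15} for $U$ bounded from below. In Banach spaces, \cite{Cap16} treats the case $U\equiv0$ and \cite{CF16} the case $\Omega=X$. The result with both a weight and a domain is due to Cappa and Ferrari \cite[Theorem 1.3]{CF18}, and the domain of $L_{\nu,\Omega}$ was later studied in \cite{ACF}. Our purpose is to give a simple proof of the theorem of Cappa and Ferrari. We use only the following assumptions.

\begin{hyp}\label{hyp:set}
The set $\Omega\subseteq X$ is closed and convex, and $\mu(\Omega)>0$.
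\end{hyp}

\begin{hyp}\label{hyp:weight}
The function $U:X\to\R\cup\{+\infty\}$ is convex, lower semicontinuous, and finite $\mu$-a.e. in $\Omega$.
\end{hyp}

\noindent Both follow from the hypotheses of \cite{CF18}. That paper also requires that $U\in W^{1,t}(X,\mu)$ for some $t>3$, and that $\Omega$ be a sublevel set of a non-degenerate function $G\in\bigcap_{q>1}W^{2,q}(X,\mu)$.

\begin{thm}\label{main}
Under Hypotheses \ref{hyp:set} and \ref{hyp:weight}, let $\lambda>0$ and $f\in\elle^2(\Omega,\nu)$. Then \eqref{problem} has exactly one weak solution $u$. It belongs to $W^{2,2}(\Omega,\nu)$ and satisfies
\begin{equation}\label{estimate}
\lambda^2\norm{u}^2_{\elle^2(\Omega,\nu)}+(2\lambda+1)\norm{\nabla_Hu}^2_{\elle^2(\Omega,\nu;H)}+\norm{\nabla_H^2u}^2_{\elle^2(\Omega,\nu;\mathcal H_2)}\leq\norm{f}^2_{\elle^2(\Omega,\nu)}.
\end{equation}
\end{thm}

\noindent Here $\mathcal H_2$ denotes the Hilbert--Schmidt operators on $H$. Inequality \eqref{estimate} bounds the norms of $u$, $\nabla_Hu$ and $\nabla_H^2u$ by that of $f$, with constants $1/\lambda$, $1/\sqrt{2\lambda+1}$ and $1$. So Theorem \ref{main} contains \cite[Theorem 1.3]{CF18}, where the constants are $1/\lambda$, $1/\sqrt\lambda$ and $\sqrt2$. The Neumann condition in the sense of traces, \cite[Theorem 1.4]{CF18}, is a separate statement which we do not discuss.

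The proof in \cite{CF18} penalizes the problem by means of a distance function along $H$ and of Moreau--Yosida approximations along $H$, whose differentiability has to be established first. The penalized problems are still infinite dimensional. They are solved in \cite{CF16} by a further approximation, which relies on conditional expectations, Schauder estimates for operators with unbounded coefficients, and Bernstein gradient bounds.

We replace all these steps by one formula. The function $V$ equal to $U$ in $\Omega$ and to $+\infty$ elsewhere is the supremum of a sequence $(\ell_j)$ of continuous affine functions, and we put
\begin{equation}\label{Vn}
V_n:=\frac1n\log\Big(\frac1n\sum_{j=1}^ne^{n\ell_j}\Big).
\end{equation}
This function is smooth and convex, and it depends on finitely many variables. Thus the problem with weight $e^{-V_n}$ lives on some $\R^d$ and has no boundary. Moreover $V_n\leq V$, so bounds in $\elle^2(X,e^{-V_n}\mu)$ are also bounds in $\elle^2(\Omega,\nu)$. We solve the $n$-th problem only up to an error $1/n$, which can be done with a function in $\con_c^\infty(\R^d)$. Hence no estimates at infinity are needed, and the only fact we take from elliptic theory is the smoothness of solutions of a homogeneous equation in $\R^d$.

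The closest earlier argument is that of Cappa \cite{Cap16}, for $U\equiv0$ and $\Omega$ open. It solves finite dimensional Neumann problems on the smooth cylindrical convex sets containing $\Omega$ constructed by Lunardi, Miranda and Pallara \cite{LMP15}. The use of larger weights followed by a weak limit in $W^{2,2}(\Omega,\nu)$ comes from \cite{DPL15,CF18}. Encoding a convex constraint in an infinite potential is customary, see \cite{Zam06,ASZ09}, and \eqref{Vn} is the usual smooth maximum of convex optimization \cite[Section 3.1.5]{BV04}. Lemma \ref{finite} is classical: it consists of the integrated Bochner formula and the cut-off proof of essential self-adjointness (see \cite{Str83} and \cite[Chapter 3]{BGL14}), which are paired in a similar way in \cite{CFM04}. The contribution of this note is the observation that \eqref{Vn} leads from that lemma to the full theorem in a single approximation of the measure.

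Section \ref{sec:prelim} sets up the notation and the Sobolev spaces. Section \ref{sec:approx} deals with the functions $V_n$, and Section \ref{sec:finite} with the finite dimensional lemma. Theorem \ref{main} is proved in Section \ref{sec:proof}, and Section \ref{sec:examples} contains two examples. No result of \cite{CF16} or \cite{CF18} is used.

\section{Notations and preliminaries}\label{sec:prelim}

Hypotheses \ref{hyp:set} and \ref{hyp:weight} are in force from now on. We set $V:=U$ in $\Omega$ and $V:=+\infty$ in $X\setminus\Omega$. Then $V$ is proper, convex and lower semicontinuous, and $e^{-V}\mu$ is the restriction of $\nu$ to $\Omega$. Derivatives in $\R^d$ are denoted by $D$, and $\abs{\cdot}$ is the Euclidean norm of a vector or the Hilbert--Schmidt norm of a matrix.

\subsection{Two classical results}
Besides basic facts on Gaussian measures \cite[Chapters 2 and 3]{Bog98}, we use the following.
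\begin{enumerate}
\item[(A)] A proper, convex, lower semicontinuous function on a Banach space is the pointwise supremum of its continuous affine minorants \cite[Chapter I, Proposition 3.1]{ET76}.
\item[(B)] If $b\in\con^\infty(\R^d;\R^d)$ and $\lambda\in\R$, every distribution $g$ on $\R^d$ satisfying $\Delta g+b\cdot Dg=\lambda g$ is a $\con^\infty$ function \cite[Theorem 8.12 and its corollary]{Rud91}.
\end{enumerate}
The exponential of a continuous affine function is $\mu$-integrable, so (A) gives $\nu(\Omega)<+\infty$.

\subsection{Cylindrical functions}
A \emph{coordinate map} is a map $\pi=(x_1^*,\dots,x_d^*):X\to\R^d$ whose components belong to $X^*$ and are orthonormal in $\elle^2(X,\mu)$. It sends $\mu$ to the standard Gaussian measure on $\R^d$. By the Gram--Schmidt procedure, any finitely many elements of $X^*$ are linear combinations of the components of a coordinate map, which can be chosen to extend a given one.

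The space $\fcon_b^\infty(X)$ consists of the functions $v\circ\pi$, where $\pi$ is a coordinate map and $v$ is smooth and bounded together with all its derivatives. The vectors $h_i\in H$ defined by $\gen{h_i,h}_H=x_i^*(h)$, $h\in H$, are orthonormal, and the gradient and Hessian along $H$ are
\begin{equation}\label{chain}
\nabla_H(v\circ\pi)=\sum_{i=1}^d(D_iv\circ\pi)\,h_i,\qquad
\nabla_H^2(v\circ\pi)=\sum_{i,j=1}^d(D_{ij}v\circ\pi)\,h_i\otimes h_j.
\end{equation}
Their norms in $H$ and $\mathcal H_2$ are therefore $\abs{Dv}\circ\pi$ and $\abs{D^2v}\circ\pi$.

The space $\fcon_b^\infty(X)$ is dense in $\elle^2(\Omega,\nu)$. Indeed, if $g$ is orthogonal to $\cos x^*$ and $\sin x^*$ for all $x^*\in X^*$, then the finite signed measure $ge^{-V}\mu$ has zero Fourier transform, and so it vanishes.

\subsection{Sobolev spaces}
We check that the definition of the Sobolev spaces in \cite{CF18} makes sense under our weaker hypotheses. The argument is the slicing method of \cite{AR90}. Choose an orthonormal basis $(e_i)$ of $H$ such that each $\gen{e_i,\cdot}_H$ is the restriction of some $\hat e_i\in X^*$, and write $\partial_i$ for the derivative along $e_i$.

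\begin{pro}\label{closable}
If $\varphi_n\in\fcon_b^\infty(X)$, and $\varphi_n\to0$, $\partial_i\varphi_n\to g$ in $\elle^2(\Omega,\nu)$, then $g=0$ $\nu$-a.e. in $\Omega$.
\end{pro}

\begin{proof}
Take a Borel version of $g$ on $X$. After passing to a subsequence, the function
\[S:=\sum_ne^{-V}\big(\varphi_n^2+(\partial_i\varphi_n-g)^2\big)\]
is $\mu$-integrable. Write $x=y+se_i$ with $s=\hat e_i(x)$. Under $\mu$, the variable $s$ is standard Gaussian and independent of $y$. So $s\mapsto S(y+se_i)$ is locally integrable on $\R$ for a.e. $y$. Fix such a $y$. By convexity, $I_y:=\{s\,|\,V(y+se_i)<+\infty\}$ is an interval, and $V(y+se_i)$ is bounded from above on each $[a,b]\subseteq I_y$. Hence, in $\elle^2(a,b)$, the functions $s\mapsto\varphi_n(y+se_i)$ tend to $0$ and their derivatives tend to $s\mapsto g(y+se_i)$. It follows that $g(y+se_i)=0$ for a.e. $s\in I_y$, and Fubini's theorem concludes the proof.
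\end{proof}

Applying Proposition \ref{closable} to $\varphi_n$ and then to $\partial_j\varphi_n$, we see that $\nabla_H$ and $(\nabla_H,\nabla_H^2)$ are well defined and closable in $\elle^2(\Omega,\nu)$ on the restrictions to $\Omega$ of functions in $\fcon_b^\infty(X)$.

\begin{defn}
The spaces $W^{1,2}(\Omega,\nu)$ and $W^{2,2}(\Omega,\nu)$ are the domains of the closures of $\nabla_H$ and of $(\nabla_H,\nabla_H^2)$, respectively.
\end{defn}

\noindent With the graph norms they are Hilbert spaces in which $\fcon_b^\infty(X)$ is dense, and the second embeds continuously in the first.

\section{Cylindrical approximation of the set and of the weight}\label{sec:approx}

\begin{pro}\label{approx}
There are continuous affine functions $\ell_j:X\to\R$, $j\in\N$, such that the functions $V_n$ in \eqref{Vn} are convex, $V_n\leq V$, and
\[\varepsilon_n:=\int_X(e^{-V_n}-e^{-V})\,d\mu\longrightarrow0.\]
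\end{pro}

\begin{proof}
As $\ell$ runs over the continuous affine minorants of $V$, the open sets $\{(x,r)\,|\,r<\ell(x)\}$ cover $\{(x,r)\,|\,r<V(x)\}$, by (A). Since $X\times\R$ is a separable metric space, countably many of them suffice. Thus $V=\sup_j\ell_j$ for a sequence $(\ell_j)$ of such minorants.

The function $V_n$ is convex by H\"older's inequality. Comparing the sum in \eqref{Vn} with its largest term gives
\[\max_{j\leq n}\ell_j-\frac{\log n}{n}\leq V_n\leq\max_{j\leq n}\ell_j.\]
So $\ell_1-1\leq V_n\leq V$ and $V_n\to V$ at every point. As $e^{1-\ell_1}\in\elle^1(X,\mu)$, dominated convergence yields $\varepsilon_n\to0$.
\end{proof}

\section{A finite dimensional lemma}\label{sec:finite}

Let $W\in\con^\infty(\R^d)$ satisfy $D^2W\geq I$. Put $dm=e^{-W}d\xi$ and $Av:=\Delta v-DW\cdot Dv$. Since $Av=e^W\operatorname{div}(e^{-W}Dv)$, we have
\begin{equation}\label{parts}
\int w\,Av\,dm=-\int Dw\cdot Dv\,dm
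\end{equation}
whenever $v$ and $w$ are smooth and one of them has compact support.

\begin{lemma}\label{finite}
Let $\lambda>0$. The space $(\lambda-A)\con_c^\infty(\R^d)$ is dense in $\elle^2(\R^d,m)$, and every $v\in\con_c^\infty(\R^d)$ satisfies
\begin{equation}\label{bochner}
\int\big(\lambda^2v^2+(2\lambda+1)\abs{Dv}^2+\abs{D^2v}^2\big)\,dm\leq\int(\lambda v-Av)^2\,dm.
\end{equation}
\end{lemma}

\begin{proof}
We have $D_iAv=AD_iv-\sum_jD_{ij}W\,D_jv$. Using \eqref{parts} twice, we get
\[\int(Av)^2\,dm=-\int Dv\cdot DAv\,dm=\int\big(\abs{D^2v}^2+(D^2W\,Dv)\cdot Dv\big)\,dm.\]
Also $-\int v\,Av\,dm=\int\abs{Dv}^2dm$. Expanding $(\lambda v-Av)^2$ and using $D^2W\geq I$ gives \eqref{bochner}.

Now let $g\in\elle^2(\R^d,m)$ be orthogonal to $(\lambda-A)\con_c^\infty(\R^d)$. This says that the distribution $\lambda g-Ag$ vanishes on $e^{-W}v$ for every $v\in\con_c^\infty(\R^d)$. So $Ag=\lambda g$, and $g$ is smooth by (B). For $\eta\in\con_c^\infty(\R^d)$ we may then take $v=\eta^2g$, and \eqref{parts} gives
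\[0=\int g\,(\lambda-A)(\eta^2g)\,dm=\int\big(\lambda\eta^2g^2+\abs{D(\eta g)}^2-g^2\abs{D\eta}^2\big)\,dm.\]
Choose $\eta=1$ on the ball $\{\abs{\xi}\leq R\}$, with $\abs{D\eta}\leq1/R$ everywhere. Then
\[\lambda\int_{\{\abs{\xi}\leq R\}}g^2\,dm\leq\frac1{R^2}\int g^2\,dm,\]
and letting $R\to+\infty$ we obtain $g=0$.
\end{proof}

\section{Sobolev regularity estimates}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
The left hand side of \eqref{weak} is an equivalent inner product on $W^{1,2}(\Omega,\nu)$. By the Riesz theorem the weak solution exists, is unique, and depends linearly on $f$. Write $N(u)^2$ for the left hand side of \eqref{estimate}, so that $N$ is an equivalent Hilbert norm on $W^{2,2}(\Omega,\nu)$.

It suffices to treat $f\in\fcon_b^\infty(X)$. Indeed, any datum is a limit in $\elle^2(\Omega,\nu)$ of such functions. By \eqref{estimate} the corresponding solutions form a Cauchy sequence in $W^{2,2}(\Omega,\nu)$, and both \eqref{weak} and \eqref{estimate} pass to the limit. So let $f\in\fcon_b^\infty(X)$, take $V_n$ and $\varepsilon_n$ from Proposition \ref{approx}, and set $\nu_n:=e^{-V_n}\mu$.

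\smallskip
\emph{Step 1: approximate solutions.}
Fix $n$. Choose a coordinate map $\pi:X\to\R^d$ through which $f$ and $\ell_1,\dots,\ell_n$ factor. Then $f=F\circ\pi$ with $F$ smooth and bounded, and $V_n=\Phi\circ\pi$ with $\Phi$ smooth and convex. The image of $\nu_n$ under $\pi$ is the finite measure $dm=e^{-W}d\xi$, where
\[W(\xi)=\Phi(\xi)+\tfrac12\abs{\xi}^2+\tfrac d2\log(2\pi),\qquad D^2W\geq I.\]
By Lemma \ref{finite} there is $v\in\con_c^\infty(\R^d)$ with $\norm{\lambda v-Av-F}_{\elle^2(\R^d,m)}\leq1/n$. The functions $u_n:=v\circ\pi$ and $f_n:=(\lambda v-Av)\circ\pi$ belong to $\fcon_b^\infty(X)$, and
\begin{equation}\label{error}
\norm{f_n-f}_{\elle^2(X,\nu_n)}\leq1/n.
\end{equation}
By \eqref{chain} and \eqref{bochner},
\begin{equation}\label{estimate-n}
\int_X\big(\lambda^2u_n^2+(2\lambda+1)\abs{\nabla_Hu_n}_H^2+\norm{\nabla_H^2u_n}_{\mathcal H_2}^2\big)\,d\nu_n\leq\int_Xf_n^2\,d\nu_n.
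\end{equation}
Moreover, for every $\varphi\in\fcon_b^\infty(X)$,
\begin{equation}\label{weak-n}
\int_X\big(\lambda u_n\varphi+\gen{\nabla_Hu_n,\nabla_H\varphi}_H-f_n\varphi\big)\,d\nu_n=0.
\end{equation}
To see this, extend $\pi$ to a coordinate map through which $\varphi$ factors. The image of $\nu_n$ becomes the product of $m$ and a standard Gaussian measure in the new variables, on which $u_n$ and $f_n$ do not depend. Then \eqref{weak-n} follows from \eqref{parts} in the first $d$ variables and Fubini's theorem.

\smallskip
\emph{Step 2: passage to the limit.}
Since $f$ is bounded and $\varepsilon_n\to0$, inequality \eqref{error} gives
\[\norm{f_n}_{\elle^2(X,\nu_n)}\longrightarrow\norm{f}_{\elle^2(\Omega,\nu)}.\]
Since $e^{-V}\leq e^{-V_n}$, it also gives $f_n\to f$ in $\elle^2(\Omega,\nu)$, while \eqref{estimate-n} gives $N(u_n)\leq\norm{f_n}_{\elle^2(X,\nu_n)}$. Hence a subsequence of $(u_n)$ converges weakly in $W^{2,2}(\Omega,\nu)$ to some $u$ with $N(u)\leq\norm{f}_{\elle^2(\Omega,\nu)}$. This is \eqref{estimate}.

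It remains to show that $u$ is the weak solution. Fix $\varphi\in\fcon_b^\infty(X)$ and call $g_n$ the integrand in \eqref{weak-n}. As $\varphi$ and $\nabla_H\varphi$ are bounded, \eqref{estimate-n} shows that $\sup_n\norm{g_n}_{\elle^2(X,\nu_n)}<+\infty$. We have $0\leq e^{-V_n}-e^{-V}\leq e^{-V_n}$, so \eqref{weak-n} and the Cauchy--Schwarz inequality yield
\[\Big|\int_\Omega g_n\,d\nu\Big|=\Big|\int_Xg_n\,(e^{-V_n}-e^{-V})\,d\mu\Big|\leq\sqrt{\varepsilon_n}\,\norm{g_n}_{\elle^2(X,\nu_n)}\longrightarrow0.\]
On the other hand, along the subsequence,
\[\int_\Omega g_n\,d\nu\longrightarrow\int_\Omega\big(\lambda u\varphi+\gen{\nabla_Hu,\nabla_H\varphi}_H-f\varphi\big)\,d\nu.\]
Thus \eqref{weak} holds for all $\varphi\in\fcon_b^\infty(X)$, and by density for all $\varphi\in W^{1,2}(\Omega,\nu)$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Equality in the estimate}
Let $\Omega=X$ and $U\equiv0$. Let $u=P_k(\hat e_1)$, where $P_k$ is the Hermite polynomial of degree $k$, normalized so that $\norm{u}_{\elle^2(X,\mu)}=1$. Then $u$ solves \eqref{problem} with $f=(\lambda+k)u$, and the squared norms of $\nabla_Hu$ and $\nabla_H^2u$ are $k$ and $k(k-1)$. Since
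\[\lambda^2+(2\lambda+1)k+k(k-1)=(\lambda+k)^2,\]
equality holds in \eqref{estimate}. Letting $k\to+\infty$ shows that, for every $\lambda>0$, the constant $1$ in the Hessian estimate cannot be lowered.

\subsection{A singular weight on a set of paths}
Let $X=\{x\in\con[0,1]\,|\,x(0)=0\}$ with the Wiener measure, and let $\Omega=\{\norm{x}_\infty\leq1\}$. Put $U(x)=(1-\norm{x}_\infty)^{-1}$ if $\norm{x}_\infty<1$, and $U(x)=+\infty$ otherwise. The unit ball has positive measure and the unit sphere is negligible, so Theorem \ref{main} applies. Here $U$ blows up at the boundary of $\Omega$ and belongs to no space $W^{1,t}(X,\mu)$.

\end{document}
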